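\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\ZZ{\mathbb Z}
\def\sE{\mathscr E}
\def\sF{\mathscr F}
\def\sO{\mathscr O}
\def\sW{\mathscr W}
\def\cA{\mathcal A}
\def\cU{\mathcal U}
\def\ip{\mathbin{\lrcorner}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title{Flatness of linked symplectic Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Osserman and Teixidor i Bigas proved that a linked symplectic Grassmannian is smooth of the expected codimension wherever the ambient linked Grassmannian is smooth. We determine its local structure at every point. Over any base it is flat, with reduced, connected, Cohen-Macaulay fibers of the expected dimension. The classical codimension bound holds for every linked alternating form. We also show that flatness fails when the chain is replaced by more general graphs.
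\end{abstract}

\maketitle

\section{Introduction}

Brill-Noether loci of rank-$2$ bundles with canonical determinant are larger than a naive count predicts, because the spaces of sections involved are isotropic for a symplectic form. When the curve degenerates to a union of two components, a space of sections is replaced by a chain of such spaces, and the Grassmannian is replaced by Osserman's linked Grassmannian $LG(r,\sE_\bullet)$ \cite{O}. This parametrizes compatible rank-$r$ subbundles of a chain $\sE_1,\dots,\sE_n$ of rank-$d$ bundles on a scheme $S$. To carry the isotropy through the degeneration, Osserman and Teixidor i Bigas \cite{OT1} defined linked alternating and linked symplectic forms on $\sE_\bullet$, together with the corresponding subschemes $LAG$ and $LSG$ of isotropic subbundles. Their main theorems concern the smooth points of $LG$. At such a point $LAG$ is cut out by $\binom r2$ equations, and $LSG$ is smooth of codimension $\binom r2$.

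For $LG$ itself the singular points are also understood. Helm and Osserman \cite{HO} showed that it is flat with reduced Cohen-Macaulay fibers; see \cite{G1,HZ} for other configurations of lattices. In the symplectic setting, G\"ortz \cite{G2} proved flatness of the local models of Shimura varieties, which concern the Lagrangian case $r=d/2$. The sequel \cite{OT2} extends the theorems of \cite{OT1} to other graphs, but again on an open subset of the smooth locus of $LG$. For general $r$, these results do not exclude components of $LSG$, of any dimension, inside the singular locus of $LG$.

Our purpose is to remove the restriction on the point. To $z\in LG$ we attach integers $k_i\geq0$ (Definition \ref{defn:defect}), which all vanish exactly when $z$ is a smooth point. For forms of index $m$, put
$$\nu(z)=\binom{k_{m-1/2}+1}{2}+\sum_{i<j,\ i+j=2m-1}k_ik_j .$$
For arbitrary linked alternating forms, we prove:

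\begin{thm}\label{thm:alt}
Let $LAG\subseteq LG(r,\sE_\bullet)$ be a linked alternating Grassmannian over any scheme $S$, and let $z$ be any point of $LAG$.
\begin{enumerate}
\item[(i)] Every component of every fiber of $LAG$ has dimension at least $r(d-r)-\binom r2$. If $S$ is locally Noetherian, every component of $LAG$ has codimension at most $\binom r2$ in $LG$.
\item[(ii)] If the fiber has dimension $r(d-r)-\binom r2$ at $z$, then it is Cohen-Macaulay at $z$, and $LAG$ is flat over $S$ at $z$.
\item[(iii)] Near $z$, the ideal of $LAG$ in $LG$ is generated by $\binom r2+\nu(z)$ elements.
\end{enumerate}
\end{thm}

Our main result is the symplectic counterpart of the theorem of Helm and Osserman.

\begin{thm}\label{thm:symp}
Let $LSG\subseteq LG(r,\sE_\bullet)$ be a linked symplectic Grassmannian over any scheme $S$. It is empty if $2r>d$. For $2r\leq d$:
\begin{enumerate}
\item[(i)] $LSG$ is flat over $S$. Its geometric fibers are nonempty, connected, reduced and Cohen-Macaulay, of pure dimension $r(d-r)-\binom r2$.
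\item[(ii)] $LSG$ is smooth over $S$ at a point if and only if $LG$ is, and these points are dense in every fiber.
\item[(iii)] At any $z\in LSG$, the number of generators in Theorem \ref{thm:alt}(iii) is minimal if $k_{m-1/2}$ is even, and exceeds the minimum by at most one otherwise.
\end{enumerate}
\end{thm}

By (iii), the codimension bound cannot come from counting equations. Instead we let the form vary, in the spirit of the treatment of linked determinantal loci in \cite{MO}. Up to smooth morphisms, the resulting universal scheme is a product of two kinds of schemes of matrices. We study these by degenerating them to multicones over unions of Schubert varieties. The filtration we use is modeled on those of De Concini, Eisenbud and Procesi \cite{DEP} and of Brion and Polo \cite{BP}. As in \cite{G1}, reducedness ultimately comes from Frobenius splitting. The Cohen-Macaulay property comes from a theorem of Schwede and Singh \cite{HMS}.

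The remaining hypothesis is that the bundles form a chain, and it cannot be dropped. Flatness fails for the graphs of \cite{OT2} (Example \ref{ex:tree}). It also fails for cycles, although there the ambient scheme is flat (Example \ref{ex:cycle}). The latter example disproves the flatness conjecture of \cite{FLMP}.

\section{Preliminaries}

We recall the definitions of \cite{OT1}, over a base scheme $S$ with a fixed $s\in\Gamma(S,\sO_S)$.

\begin{defn}
A chain $\sE_\bullet$ of rank-$d$ bundles $\sE_1,\dots,\sE_n$ with maps $f_i:\sE_i\to\sE_{i+1}$ and $f^i:\sE_{i+1}\to\sE_i$ is {\bf $s$-linked} if $f_if^i=s$ and $f^if_i=s$, and if on every fiber with $s=0$ we have
$$\ker f^i=\im f_i,\quad \ker f_i=\im f^i,\quad \im f_i\cap\ker f_{i+1}=0,\quad \im f^{i+1}\cap\ker f^i=0.$$
An element of $\sE_j$ is said to have {\bf position} $j$. Its {\bf transport} to $\sE_h$ is its image under $f_{h-1}\cdots f_j$ if $h\geq j$, and under $f^h\cdots f^{j-1}$ if $h\leq j$.
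\end{defn}

By \cite[Lemma 2.3]{OT1}, locally on $S$ there are free modules $\sW_l$ such that
\begin{equation}\label{eq:standard}
\sE_i=\bigoplus_{l=1}^n\sW_l,\qquad (f_i,f^i)|_{\sW_l}=\begin{cases}(1,s):&l\leq i\\(s,1):&l>i.\end{cases}
\end{equation}
Our theorems are local on $S$, so we fix such a decomposition. In particular, $\sE_\bullet$ is pulled back from $\Spec\ZZ[s]$.

\begin{defn}\label{defn:defect}
The {\bf linked Grassmannian} $LG=LG(r,\sE_\bullet)$ parametrizes tuples of rank-$r$ subbundles $\sF_i\subseteq\sE_i$ preserved by all $f_i$ and $f^i$. For a point $z=(F_i)_i$ with $s=0$, set
$$k_i=k_i(z)=r-\rk(f_i|_{F_i})-\rk(f^i|_{F_{i+1}}).$$
Set $k_i=0$ if $s\neq0$ at $z$, or if $i\notin\{1,\dots,n-1\}$. The point is {\bf exact} if all $k_i$ vanish.
\end{defn}

\begin{thm}[\cite{O,HO}]\label{thm:lg}
$LG$ is flat over $S$, with fibers of pure dimension $r(d-r)$. It is smooth over $S$ at the exact points and nowhere else.
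\end{thm}

(The hypotheses on the base in \cite{HO} hold for $\Spec\ZZ[s]$, which suffices.)

\begin{defn}
Let $m\in\frac12\ZZ$ with $1\leq m\leq n$. A {\bf linked alternating form} of index $m$ is an alternating form on $\bigoplus_i\sE_i$ such that for $x\in\sE_i$ and $y\in\sE_j$,
$$\pr{f_ix}{y}=\begin{cases}\pr xy:&i+j<2m\\ s\pr xy:&i+j\geq2m,\end{cases}\qquad
\pr{f^{i-1}x}{y}=\begin{cases}\pr xy:&i+j>2m\\ s\pr xy:&i+j\leq2m.\end{cases}$$
It is {\bf linked symplectic} if moreover:
\begin{enumerate}
\item[(I)] the pairing of $\sE_i$ with $\sE_j$ is perfect whenever $i+j=2m$;
\item[(II)] on fibers with $s=0$, the restriction of the form to $\sE_i$ has radical $\ker f^{i-1}$ when $i\geq 2m$, and radical $\ker f_i$ when $i<2m-n$.
\end{enumerate}
The closed subscheme of $LG$ where the form vanishes on $\bigoplus_i\sF_i$ is denoted $LAG$, or $LSG$ in the symplectic case.
\end{defn}

The kernels in (II) always lie in the radical, so being linked symplectic is an open condition.

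\begin{rem}
Condition (II) is empty when $2m=n+1$. In the arXiv text of \cite[Definition 4.1]{OT1}, it is printed with the pairing of $\sE_i$ with $\sE_1$ or $\sE_n$, in place of the pairing of $\sE_i$ with itself. Read literally, that would admit the form of \cite[Example 5.4]{OT1}, for which the dimension is too large, and which is rejected there because of its radical on $\sE_1$. We follow the reading used in that example.
\end{rem}

By \cite[Proposition 3.4]{OT1}, restricting to the summands $\sW_l\subseteq\sE_l$ identifies linked alternating forms of index $m$ with alternating forms $\omega$ on $\bigoplus_l\sW_l$. They are therefore parametrized by a vector bundle $\cA\to S$ of rank $\binom d2$. Write $a_+=\max(a,0)$. The compatibility conditions give, for $x\in\sW_l\subseteq\sE_i$ and $y\in\sW_{l'}\subseteq\sE_j$,
\begin{equation}\label{eq:exponent}
\pr xy=s^{(l-i)_++(l'-j)_++(i+j-2m)_+-(l+l'-2m)_+}\,\omega(x,y).
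\end{equation}

\section{Two schemes of matrices}

The following schemes over $\ZZ[s]$ will account for all the singularities.

\begin{defn}\label{defn:models}
Let $C_k$ be the scheme of pairs of $k\times k$ matrices with $XY=YX=s$. Let $Z_k$ parametrize $(X,Y)\in C_k$ together with alternating $k\times k$ matrices $A,B$ such that
$$X^tA+BY=0.$$
Let $H_{k,k'}$ parametrize $(X,Y)\in C_k$ and $(X',Y')\in C_{k'}$ together with $k\times k'$ matrices $A,B$ such that
$$X^tA+BY'=0,\qquad AX'+Y^tB=0.$$
\end{defn}

Note that $H_{k,0}=H_{0,k}=C_k$.

\begin{thm}\label{thm:models}
$Z_k$ and $H_{k,k'}$ are flat over $\ZZ[s]$. Their geometric fibers are reduced and Cohen-Macaulay, of pure dimension $k^2+\binom k2$ and $k^2+k'^2+kk'$ respectively.
\end{thm}

Where $s$ is invertible, $X$ and $X'$ are arbitrary invertible matrices, $A$ is arbitrary, and the other matrices are determined. There both schemes are smooth, with irreducible fibers of the stated dimension. To study $s=0$, we work until the last step over an algebraically closed field $K$ of characteristic $p>0$. Let $R$ be the coordinate ring of either scheme over $K[s]$. It is graded, with matrix entries in degree $1$ and $s$ in degree $2$.

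We first put the two cases in a common form. Let $V$ have basis $e_1,\dots,e_{2\ell}$, and let $U=\spn(e_1,\dots,e_\ell)$. Setting
$$P=\begin{pmatrix}B&X^t\\-X&0\end{pmatrix},\qquad Q=\begin{pmatrix}0&-Y\\Y^t&-A\end{pmatrix}$$
identifies $Z_\ell$ with the scheme of bivectors $P\in U\wedge V$ and $Q\in U^\perp\wedge V^*$ whose matrices satisfy $PQ=s$.

For $H_{k,k'}$, take $\ell=k+k'$ and write $V=V'\oplus V''$. Here $V'$ is spanned by the $e_i$ with $i\leq k$ or $i>\ell+k$, and $V''$ by the others. Then $H_{k,k'}$ is the subscheme of $Z_\ell$ where $P\in V'\wedge V''$ and $Q\in V'^*\wedge V''^*$. Indeed, these conditions make $X,Y$ block diagonal and $A,B$ block antidiagonal. We may assume $\ell>0$.

In the case of $H_{k,k'}$, call a subspace {\bf balanced} if it is a sum of subspaces of $V'$ and $V''$ of equal dimension, and set $\Lambda_a=\bigwedge^aV'\otimes\bigwedge^aV''\subseteq\bigwedge^{2a}V$. In the case of $Z_\ell$, call every even-dimensional subspace balanced, and set $\Lambda_a=\bigwedge^{2a}V$. The balanced subspaces $V_a$ of dimension $2a$ form a variety $G_a$, which is a Grassmannian or a product of two, with Pl\"ucker vectors in $\Lambda_a$. Let $Fl$ be the variety of balanced flags $V_0\subset\dots\subset V_\ell$, and let $L_a=\det V_a^*$. The subset
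$$\Sigma_a=\{V_a\in G_a:\dim(V_a\cap U)\geq a\}$$
is a union of Schubert varieties for the upper triangular Borel subgroup.

For $\xi\in\bigwedge V$, let $\xi[x,y]\in\bigwedge(V\oplus V)$ be its image under the map induced by $v\mapsto(xv,yv)$. We use the following standard facts; see \cite[Chapters 2--4]{W} and \cite[Chapters 2--3]{BK}.
\begin{enumerate}
\item[(F1)] For any $a_1,\dots,a_N$, the ring $\bigoplus_{t_1,\dots,t_N\geq0}H^0(Fl,\bigotimes_jL_{a_j}^{t_j})$ is generated by the coordinates of $N$ multivectors $\xi_j\in\Lambda_{a_j}$. Its relations are generated by the Pl\"ucker relations
\begin{equation}\label{eq:plucker}
\xi[1,t]\wedge\eta[0,1]=\xi[1,0]\wedge\eta[0,1],
\end{equation}
where $t$ is an indeterminate and $\xi,\eta$ are any two of the $\xi_j$, possibly equal, with $\deg\xi\leq\deg\eta$. Its $K$-points are the tuples whose nonzero members are Pl\"ucker vectors of nested balanced subspaces.
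\item[(F2)] $Fl$ is Frobenius split compatibly with all Schubert varieties. For a globally generated line bundle on $Fl$, every section over a Schubert variety extends to $Fl$.
\item[(F3)] The Pl\"ucker coordinate attached to a Schubert variety $\Omega\subseteq G_a$ vanishes on the Schubert varieties not containing $\Omega$. Its zero scheme on $\Omega$ is the reduced union of the smaller Schubert varieties.
\end{enumerate}
When $Fl$ is a product of two flag varieties, the relations for each factor are the components of \eqref{eq:plucker} in which only vectors of $V'$, or only vectors of $V''$, have moved to the second copy of $V$.

\begin{defn}
Let $\widetilde D$ be the ring of (F1) for multivectors $\alpha_a\in\Lambda_a$ ($1\leq a\leq\ell$) and $\beta_b\in\Lambda_b$ ($0\leq b<\ell$). Let $D$ be its quotient by:
\begin{enumerate}
\item[(a)] the coordinates of $\alpha_a$ and $\beta_a$ along basis multivectors having fewer than $a$ factors from $U$;
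\item[(b)] the coordinates of $\alpha_a\otimes\beta_b$, for $a>b$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:split}
$D$ is Frobenius split, and in particular reduced.
\end{lem}

\begin{proof}
Let $\xi$ be $\alpha_a$ or $\beta_a$, let $\pi:Fl\to G_a$ be the projection, and let $\Sigma\subseteq G_a$ be a union of Schubert varieties. Suppose that $g\in\widetilde D$ is multihomogeneous, has positive degree in $\xi$, and vanishes on $\pi^{-1}\Sigma$. We claim that $g$ lies in the ideal generated by the coordinates $\xi_\Omega$ with $\Omega\not\subseteq\Sigma$.

This is clear if $\Sigma=G_a$. Otherwise, choose $\Omega\not\subseteq\Sigma$ minimal. By (F3) and the smoothness of $\pi$, we have $g=\xi_\Omega g'$ on $\pi^{-1}\Omega$, and $g'$ extends to $Fl$ by (F2). Then $g-\xi_\Omega g'$ vanishes on $\pi^{-1}(\Sigma\cup\Omega)$. The claim follows by descending induction on $\Sigma$.

Taking $\Sigma=\Sigma_a$, the ideal generated by the coordinates (a) of $\xi$ is spanned by the sections of positive degree in $\xi$ which vanish on $\pi^{-1}\Sigma_a$. The ideal generated by the coordinates of $\alpha_a\otimes\beta_b$ is spanned by all sections of positive degree in both $\alpha_a$ and $\beta_b$. The splitting in (F2) induces a splitting of $\widetilde D$ which divides multidegrees by $p$ and kills those not divisible by $p$. It preserves each of these ideals, and hence their sum.
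\end{proof}

For a bivector $P$, write $\exp P=\prod_{i<j}(1+P_{ij}e_i\wedge e_j)$, and let $P^{(a)}$ be its part of degree $2a$. Over any commutative ring, $\exp$ commutes with linear maps and takes sums to products. Define elements of $\Lambda_a\otimes R$ and $\Lambda_b\otimes R$ by
$$\alpha_a=P^{(a)},\qquad\beta_b=Q^{(\ell-b)}\ip(e_1\wedge\dots\wedge e_{2\ell}).$$
Their coordinates are, up to sign, the sub-Pfaffians of $P$ and $Q$. Give weight $a^2$ to the coordinates of $\alpha_a$, weight $(\ell-b)^2$ to those of $\beta_b$, and weight $M=2\ell^2+1$ to $s$. Let $R^{\geq j}$ be the span of the monomials in these elements of total weight at least $j$. This is a multiplicative filtration of $R$, finite in each degree. Let $\sigma$ be the class of $s$ in $\gr^MR$.

\begin{prop}\label{prop:gr}
The classes of the $\alpha_a$, the $\beta_b$ and $s$ define an isomorphism from the polynomial ring $D[\sigma]$ onto $\gr R$.
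\end{prop}

\begin{proof}
These classes generate $\gr R$. We first check the relations, for which it is enough to treat $Z_\ell$. The relations (a) already hold in $R$, because $P\in U\wedge V$ and $Q\in U^\perp\wedge V^*$.

Put $h=(1+t^2)^{-1}\in K[[t]]$. Expanding both sides shows that
$$P[1,t]+P[0,1]=hP[1,0]+h^{-1}P[ht,1].$$
Exponentiating, we obtain
$$\sum_{a,b}\alpha_a[1,t]\wedge\alpha_b[0,1]=\sum_{a',b'}h^{a'-b'}\alpha_{a'}[1,0]\wedge\alpha_{b'}[ht,1].$$
Fix $a\leq b$ and $c\geq1$, and take the coefficient of $t^c$ in bidegree $(2a-c,2b+c)$. On the left we get the coefficient of $t^c$ in $\alpha_a[1,t]\wedge\alpha_b[0,1]$. On the right, only terms with $a'+b'=a+b$ and $b'>b$ contribute, and these have weight greater than $a^2+b^2$. So \eqref{eq:plucker} holds for $(\alpha_a,\alpha_b)$ in $\gr R$. The same argument applies to the $Q^{(a)}$. Taking annihilators identifies the flag varieties of $V^*$ and $V$, so the Pl\"ucker relations also hold among the $\beta_b$.

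The remaining relations involve one $\alpha$ and one $\beta$. They have weight less than $M$, so it suffices to prove them in $R/sR$. Let $\Psi=\sum_{b=0}^\ell\beta_b$. Since contraction is a derivation, every vector $w$ satisfies
\begin{equation}\label{eq:spinor}
w\wedge\Psi=Q(w)\ip\Psi,
\end{equation}
where $Q$ is viewed as a map $V\to V^*$ with the appropriate sign. As $QP=0$, the vectors $w_i=\sum_jP_{ij}e_j$ satisfy $w_i\wedge\Psi=0$. Viewing $B$ as an element of $\bigwedge^2U$, we have
$$P[1,t]=P[1,0]+t\sum_ie_i[1,0]\wedge w_i[0,1]+t^2\sum_{i>\ell}(e_i\wedge w_i)[0,1]+t^2B[0,1].$$
The exponentials of the two middle terms therefore act as the identity on $\Psi[0,1]$. So does the exponential of the last term. Indeed, $Q(U)\subseteq U^\perp$, so iterating \eqref{eq:spinor} gives $B^{(c)}\wedge\Psi=\pm\widetilde B^{(c)}\ip\Psi$, where $\widetilde B=(\bigwedge^2Q)(B)$. The matrix of $\widetilde B$ is $Y^tBY=-Y^tX^tA=0$. We conclude that
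$$(\exp P)[1,t]\wedge\Psi[0,1]=(\exp P)[1,0]\wedge\Psi[0,1].$$

Separating degrees, \eqref{eq:plucker} holds for $(\xi,\eta)=(\alpha_a,\beta_b)$ and all $a,b$. For $a\leq b$ these are the required relations; when $a=b$, either order of $\xi,\eta$ gives the same ones. For $a>b$, let $SL_2$ act on $\bigwedge(V\otimes K^2)$. The identity says that $\alpha_a[1,0]\wedge\beta_b[0,1]$ is fixed by a root subgroup. Its weight for the corresponding coroot is $2b-2a<0$, so it vanishes. This gives (b).

Thus $\Spec\gr R$ is a closed subscheme of $\Spec D[\sigma]$. By Lemma \ref{lem:split}, it remains to show that it contains a dense set of points.

Call a basis $u_1,v_1,\dots,u_\ell,v_\ell$ of $V$ {\bf adapted} if the $u_i$ span $U$ and, in the case of $H_{k,k'}$, each pair $u_i,v_i$ has one member in $V'$ and the other in $V''$. Put $\theta_a=u_1\wedge v_1\wedge\dots\wedge u_a\wedge v_a$. For $0\leq c\leq\ell$, consider the points with
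\begin{equation}\label{eq:points}
\alpha_a\in K^*\theta_a\ \ (a\leq c),\qquad\beta_b\in K^*\theta_b\ \ (b\geq c),\qquad\sigma\in K^*,
\end{equation}
and with all other $\alpha_a,\beta_b$ zero. We claim that these are dense, as $c$ and the adapted basis vary.

At any $K$-point of $\Spec D$, relations (b) provide a $c$ such that $\alpha_a=0$ for $a>c$ and $\beta_b=0$ for $b<c$. The nonzero members define a partial flag $(V_a)_{a\in I}$, with $V_a\in\Sigma_a$ by (a). We can therefore choose a complete flag $U_1\subset\dots\subset U_\ell=U$ with $U_a\subseteq V_a$ for $a\in I$. In the case of $H_{k,k'}$, we take each $U_a$ to be a sum of subspaces of $V'$ and $V''$. The balanced partial flags satisfying $U_a\subseteq V_a$ form an irreducible variety: choosing the $V_a$ in decreasing order presents it as a tower of Grassmannian bundles. Its open subset where $V_a\cap U=U_a$ for all $a\in I$ is nonempty, since a basis for $U_\bullet$ extends to an adapted basis. Every flag in this open subset comes from an adapted basis, obtained by completing the images of the $u_i$ to a basis of each successive quotient. This proves the claim.

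Finally, fix $c$, an adapted basis, and $z_0,\dots,z_\ell\in K^*$. Define $x_i,y_i\in K[\tau]$ by $x_iy_i=z_0\tau^M$ and
$$x_i=z_i\tau^{2i-1}\ \ (i\leq c),\qquad y_i=z_i\tau^{2(\ell-i)+1}\ \ (i>c).$$
Then $P=\sum x_iu_i\wedge v_i$, $Q=-\sum y_iu_i^*\wedge v_i^*$ and $s=z_0\tau^M$ define a homomorphism $R\to K[\tau]$. Since $M>2\ell$, the order of $x_i$ exceeds $2i-1$ for $i>c$. Hence $\alpha_a$ is divisible by $\tau^{a^2}$, and its coefficient of $\tau^{a^2}$ is $z_1\cdots z_a\theta_a$ for $a\leq c$ and zero otherwise. Likewise $\beta_b$ is divisible by $\tau^{(\ell-b)^2}$. The corresponding coefficient is a fixed nonzero multiple of $z_{b+1}\cdots z_\ell\theta_b$ for $b\geq c$, and zero otherwise. So $R^{\geq j}$ maps into $(\tau^j)$, and taking coefficients of $\tau^j$ defines a point of $\Spec\gr R$. All the points \eqref{eq:points} arise in this way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:models}]
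By Proposition \ref{prop:gr}, $\sigma$ is a nonzerodivisor on $\gr R$. Hence $s$ is a nonzerodivisor on $R$, and $\gr(R/sR)=D$. It follows that $R\subseteq R[1/s]$ is a domain, and that $R/sR$ is reduced of the stated pure dimension.

For the Cohen-Macaulay property we use \cite[Theorem A.3]{HMS}: if $\rho$ is a nonzerodivisor in the maximal ideal of an $F$-finite local ring $O$, with $O/\rho O$ $F$-injective and $O[1/\rho]$ Cohen-Macaulay, then $O$ is Cohen-Macaulay. Recall that Frobenius split rings are $F$-injective.

Consider the finitely generated Rees algebra
$$\mathbf R=\bigoplus_{j\in\ZZ}R^{\geq j}\rho^{-j}\subseteq R[\rho^{\pm1}],$$
and write $\sigma=s\rho^{-M}$, so that $\mathbf R/\rho\mathbf R=D[\sigma]$. Multiply the degrees in $R$ by $M+1$, and give $\rho$ degree $2$. Then $\mathbf R$ is positively graded and $\sigma$ has degree $2$. The homogeneous sequence $\rho,\sigma-\rho$ is regular, so it is also regular in the opposite order. The ring $O=\mathbf R/(\sigma-\rho)$ satisfies
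$$O/\rho O=D,\qquad O[1/\rho]=R[\rho^{\pm1}]/(s-\rho^{M+1}).$$
The first is Frobenius split and the second is regular. So $O$ is Cohen-Macaulay at its homogeneous maximal ideal. Therefore $\mathbf R$ is Cohen-Macaulay, and so are $R[\rho^{\pm1}]$, $R$ and $R/sR$.

Now let $R_\ZZ$ be the coordinate ring over $\ZZ[s]$, and let $J$ be its ideal of $s$-power torsion. The ring $R_\ZZ/J\subseteq R_\ZZ[1/s]$ has no $\ZZ$-torsion, so $J/pJ$ embeds in $R_\ZZ/pR_\ZZ$, where $s$ is a nonzerodivisor. Thus $J=pJ$ for every prime $p$. The graded pieces of $J$ are finitely generated groups, so $J=0$. Hence $R_\ZZ$ is flat over $\ZZ$, and $R_\ZZ\otimes K_0$ is flat over $K_0[s]$ for every prime field $K_0$. The fiberwise criterion gives flatness over $\ZZ[s]$.

It remains to treat the fiber $s=0$ in characteristic $0$. The points at which the fibers are geometrically reduced and Cohen-Macaulay form an open set \cite[12.1.1]{EGA}. It contains the origin in characteristic $p$, and hence the origin in characteristic $0$. The fiber is a cone, so the open set contains all of it.
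\end{proof}

\section{Linked alternating forms}

We now study the universal isotropy locus $\cU\subseteq LG\times_S\cA$, consisting of the pairs of a linked subbundle and a linked alternating form vanishing on it. We first construct charts on $LG$; compare \cite[Theorem 3.2]{HO} for $n=2$.

\begin{defn}
Fix nonnegative integers $a_1,\dots,a_n$ and $k_1,\dots,k_{n-1}$ with total sum $r$. A {\bf frame} consists of pairs $(X_i,Y_i)\in C_{k_i}$ and row vectors $x_j\in\sE_j^{a_j}$, $p_i\in\sE_i^{k_i}$, $q_i\in\sE_{i+1}^{k_i}$ satisfying
\begin{equation}\label{eq:frame}
f_ip_i=q_iX_i,\qquad f^iq_i=p_iY_i.
\end{equation}
We also require, for each $h$, that the transports to $\sE_h$ of the entries of all the $x_j$, of the $q_i$ with $i<h$, and of the $p_i$ with $i\geq h$ be independent in every fiber.
\end{defn}

By \eqref{eq:frame}, these transports span a linked subbundle. So the scheme $T$ of frames has a morphism $\pi:T\to LG$. By \eqref{eq:standard}, each solution of \eqref{eq:frame} is uniquely of the form
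\begin{equation}\label{eq:uv}
p_i=u_iX_i+f^iv_i,\qquad q_i=f_iu_i+v_iY_i,
\end{equation}
where $u_i$ has arbitrary entries in $\bigoplus_{l\leq i}\sW_l\subseteq\sE_i$, and $v_i$ has arbitrary entries in $\bigoplus_{l>i}\sW_l\subseteq\sE_{i+1}$. Thus $T$ is smooth over $C=\prod_iC_{k_i}$. Here and below, the schemes of Definition \ref{defn:models} are pulled back to $S$, and products are taken over $S$.

\begin{lem}\label{lem:frames}
Let $z\in LG$ be a point with $s=0$. For $k_i=k_i(z)$ and suitable $a_j$, there is a point $t\in T$ over $z$ at which all $X_i,Y_i$ vanish and $\pi$ is smooth.
\end{lem}

\begin{proof}
Write $z=(F_i)_i$. We take all kernels and images inside $F_\bullet$, with $\ker f^0=\ker f_n=0$. Let $p_i$ lift a basis of $\ker f_i/\im f^i$, and let $q_i$ lift a basis of $\ker f^i/\im f_i$. The linkage conditions on $\sE_\bullet$ give $\ker f^{j-1}\cap\ker f_j=0$, so we can choose independent vectors $x_j$ with
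$$F_j=\ker f^{j-1}\oplus\spn(x_j)\oplus\ker f_j.$$
Now $f_j$ maps the first two summands isomorphically onto $\im f_j$. By induction on $h$, the transports of the $x_j$ and $q_i$ with $i,j<h$ form a basis of $\ker f^{h-1}$. Symmetrically, those of the $x_j$ with $j>h$ and the $p_i$ with $i\geq h$ form a basis of $\ker f_h$. We obtain a frame $t$ with $X_i=Y_i=0$.

For smoothness, let $O'\to O$ be a surjection of local rings with square-zero kernel. Suppose we are given a frame over $O$ centered at $t$, and a lift $\sF'_\bullet$ of its span to $O'$. Lift the $x_j$ arbitrarily to $\sF'_j$.

For each $i$, the pair $(f_i,f^i)$ on $(\sF'_i,\sF'_{i+1})$ is a direct sum of copies of $(1,s)$, copies of $(s,1)$, and one pair $(X_0,Y_0)\in C_{k_i}(O')$ with entries in the maximal ideal. Indeed, if one map has a unit entry, we can split off a block $1$ from it by changing bases. The equations $f_if^i=s$ and $f^if_i=s$ then split off a block $s$ from the other map.

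In these terms, a solution of \eqref{eq:frame} in $\sF'_\bullet$ consists of an arbitrary component of $q_i$ in the first summand, an arbitrary component of $p_i$ in the second, and square matrices $g,h$ with $X_0g=hX_i$ and $Y_0h=gY_i$. For the given frame, $g$ and $h$ are invertible by the construction of $t$. Lift the arbitrary components and $g,h$ to $O'$, and set $X_i=h^{-1}X_0g$ and $Y_i=g^{-1}Y_0h$. This lifts the frame to one spanning $\sF'_\bullet$.
\end{proof}

The next lemma will show that the coefficients in the equations of $\cU$ vary independently.

\begin{lem}\label{lem:indep}
Suppose $S$ is the spectrum of a field and $s=0$. Let $\Delta^+,\Delta^-$ be finite sets of vectors, each lying in some $\sE_i$. Assume that the transports of $\Delta^+$ to $\sE_n$ are independent, and likewise the transports of $\Delta^-$ to $\sE_1$. Consider the two-element subsets $\{x,y\}$ of $\Delta^+$ whose positions sum to at most $2m$, and those of $\Delta^-$ whose positions sum to more than $2m$. The corresponding functionals $\pr xy$ on $\cA$ are linearly independent.
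\end{lem}

\begin{proof}
The transports $x^+$ and $x^-$ of $x\in\sE_i$ to $\sE_n$ and $\sE_1$ are its projections to $\bigoplus_{l\leq i}\sW_l$ and $\bigoplus_{l\geq i}\sW_l$. Let $y\in\sE_j$. By \eqref{eq:exponent},
$$\pr xy=\omega(x^+,y^+)\ \text{ if }i+j<2m,\qquad\pr xy=\omega(x^-,y^-)\ \text{ if }i+j>2m.$$
Call $\omega$ low if $\omega(\sW_l,\sW_{l'})=0$ whenever $l+l'>2m$. For a low form, the first formula also holds when $i+j=2m$, and the second gives zero.

By the second formula, we can prescribe the values on the pairs from $\Delta^-$ arbitrarily. It is then enough to find a low form with prescribed values on the pairs from $\Delta^+$. Choose any $\omega$ with the desired values $\omega(x^+,y^+)$, and replace its blocks with $l+l'>2m$ by zero. This does not change those values.
\end{proof}

For $z\in LG$, put
$$N_z=Z_{k_{m-1/2}}\times\prod_{i<j}H_{k_i,k_j},\qquad e=\binom r2-\binom{k_{m-1/2}}2-\sum_{i<j}k_ik_j,$$
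where $i<j$ run over all integers with $i+j=2m-1$. Then $N_z$ is closed in $C\times\mathbb A$, where $\mathbb A$ is the affine space of all the matrices $A,B$. By Theorem \ref{thm:models}, the subscheme $N_z\times\{0\}$ of $C\times\mathbb A\times\mathbb A^e$ has pure codimension $\binom r2$ in each fiber. It is given by $\binom r2+\nu(z)$ equations.

\begin{prop}\label{prop:local}
For every $z\in LG$, there are a smooth morphism $T^\circ\to LG$, a point $t\in T^\circ$ over $z$, and a smooth morphism
$$T^\circ\times\cA\to C\times\mathbb A\times\mathbb A^e$$
such that $\cU$ and $N_z\times\{0\}$ have the same scheme-theoretic preimage in $T^\circ\times\cA$. All the $X_i,Y_i$ vanish on the fiber over $t$.
\end{prop}

\begin{proof}
Where $s$ is invertible, $LG$ is a Grassmannian bundle and $\cU$ is a subbundle of corank $\binom r2$ in $LG\times\cA$, so the statement is clear. Otherwise take $t$ as in Lemma \ref{lem:frames}. For row vectors $y,y'$, write $\pr y{y'}$ for the matrix of pairings of their entries. By the compatibility conditions, the span of a frame is isotropic if and only if all pairings among the entries of the $x_j,p_i,q_i$ vanish.

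Call a pairing of two distinct entries {\bf ordinary} in either of two cases: both come from the $x$'s and $q$'s and their positions sum to at most $2m$, or both come from the $x$'s and $p$'s and their positions sum to at least $2m$. Call $\pr{p_i}{q_j}$ {\bf critical} if $i+j=2m-1$. Every pairing of distinct entries with position sum $2m$ is of one of these types. Moreover, \eqref{eq:frame} gives
$$\pr{p_i}y=X_i^t\pr{q_i}y,\qquad\text{respectively}\qquad\pr{q_i}y=Y_i^t\pr{p_i}y,$$
when the position sum on the left is less than $2m$, respectively greater than $2m$. Each identity moves the sum one step closer to $2m$. By induction, the ordinary and critical pairings generate the ideal of the preimage of $\cU$.

To count the ordinary pairings, regard corresponding entries of $p_i$ and $q_i$ as a single item. Together with the entries of the $x_j$, this gives $r$ items. Two distinct items give exactly one ordinary pairing up to sign, unless they come from $(p_i,q_i)$ and $(p_j,q_j)$ with $i+j=2m-1$, in which case they give none. So there are $e$ ordinary pairings.

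Now let $i\leq j$ with $i+j=2m-1$. In the notation of \eqref{eq:uv}, set
$$A=\pr{u_i}{u_j}+\pr{u_i}{v_j}Y_j+Y_i^t\pr{v_i}{u_j},\qquad B=\pr{v_i}{v_j}.$$
The compatibility conditions give
\begin{align*}
\pr{p_i}{q_j}&=X_i^t\pr{u_i}{u_j}+X_i^t\pr{u_i}{v_j}Y_j+s\pr{v_i}{u_j}+BY_j=X_i^tA+BY_j,\\
\pr{q_i}{p_j}&=\pr{u_i}{u_j}X_j+s\pr{u_i}{v_j}+Y_i^t\pr{v_i}{u_j}X_j+Y_i^tB=AX_j+Y_i^tB.
\end{align*}
For $i<j$, these are the equations of $H_{k_i,k_j}$. For $i=j$, the matrices $A$ and $B$ are alternating and the second line is minus the transpose of the first, so we get the equation of $Z_{k_i}$.

The matrices $A,B$ and the ordinary pairings define a map of vector bundles $T\times\cA\to T\times\mathbb A\times\mathbb A^e$. Since $T$ is smooth over $C$, it remains to see that this map is surjective at $t$; we then take $T^\circ$ to be a small neighborhood of $t$.

At $t$ we have $q_i=f_iu_i$ and $p_i=f^iv_i$. So Lemma \ref{lem:indep} applies with $\Delta^+$ the entries of the $x$'s and $u$'s, and $\Delta^-$ the entries of the $x$'s and $v$'s. In an ordinary pairing we may replace each $q_i$ by $u_i$, or each $p_i$ by $v_i$, without changing its value. Also $A=\pr{u_i}{u_j}$ has position sum $2m-1$, and $B=\pr{v_i}{v_j}$ has position sum $2m+1$. The coordinates of our map are therefore distinct members of the independent family in Lemma \ref{lem:indep}.
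\end{proof}

\begin{cor}\label{cor:universal}
$\cU$ is flat over $S$. Its geometric fibers are reduced and Cohen-Macaulay, of pure dimension $r(d-r)+\binom d2-\binom r2$. It is smooth over $S$ exactly at the points lying over exact points of $LG$.
\end{cor}

\begin{proof}
The first two assertions follow from Proposition \ref{prop:local} and Theorems \ref{thm:lg} and \ref{thm:models}. If $z$ is exact, then $N_z=S$, so $\cU$ is smooth over $S$ above $z$. Otherwise, consider $N_z$ over $K[s]$, with $K$ algebraically closed, at a closed point where all $X_i,Y_i$ vanish. Some $k_i$ is positive, so $s=(X_iY_i)_{11}$ lies in the square of the maximal ideal. The map to $\Spec K[s]$ is thus not smooth there. Since it is flat, its fiber is singular at that point.
\end{proof}

\section{Linked symplectic Grassmannians}

The main theorems now follow by comparing $\cU$ with its restriction to a single form.

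\begin{proof}[Proof of Theorem \ref{thm:alt}]
The given form is a section of $\cA$, and $LAG$ is its preimage in $\cU$. Hence $LAG$ is cut out in $\cU$ by $\binom d2$ equations, and Corollary \ref{cor:universal} gives the bound on the fibers. If $S$ is locally Noetherian, the flatness of $\cU$ and $LG$ and the purity of their fibers give
$$\dim\sO_{LAG,z}\geq\dim\sO_{\cU,z}-\binom d2=\dim\sO_{LG,z}-\binom r2.$$
Taking $z$ to be a generic point of $LAG$ completes (i).

In the situation of (ii), the $\binom d2$ equations form a regular sequence on the Cohen-Macaulay fiber of $\cU$. So the fiber of $LAG$ is Cohen-Macaulay at $z$, and flatness follows from \cite[11.3.8]{EGA}.

For (iii), restrict Proposition \ref{prop:local} to the given form. The minimal number of generators of an ideal is unchanged by a flat local extension, so the count descends from $T^\circ$ to $LG$.
\end{proof}

An endomorphism of $\sE_\bullet$ is the same as a tuple of maps $\varphi_i:\sW_i\to\sE_i$. Thus the automorphism group $G$ of $\sE_\bullet$ is open in a vector bundle over $S$. The symplectic condition enters through the following variant of \cite[Lemma 4.3]{OT1}.

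\begin{lem}\label{lem:orbit}
If $\omega$ is a linked symplectic form, then the map $G\to\cA$, $g\mapsto g^*\omega$, is smooth along the identity section.
\end{lem}

\begin{proof}
Both schemes are smooth over $S$, so we need only check that the differential is surjective when $S$ is a point. For $s\neq0$ this is the classical statement, so let $s=0$. Reversing the chain if necessary, assume $2m\leq n+1$. The differential sends $(\varphi_i)_i$ to the form whose block on $\sW_i\times\sW_j$ is $\pr{\varphi_ix}y+\pr x{\varphi_jy}$.

We claim that pairing with the $\sW_j\subseteq\sE_j$ gives a surjection $\sE_i\to(\bigoplus_{j\geq i}\sW_j)^*$. If $i<2m$, the pairing with $\sE_i$ is unchanged by transporting the $\sW_j$ to $\sE_{2m-i}$. They are independent there, so the claim follows from (I). If $i\geq2m$, the pairing is unchanged by transporting them to $\sE_i$. There they form a complement to $\ker f^{i-1}$, so the claim follows from (II).

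Hence, by a suitable choice of $\varphi_i$, we can give arbitrary values to the blocks $(i,j)$ with $j>i$, and an arbitrary alternating value to the block $(i,i)$. This does not affect the blocks with both indices greater than $i$. Choosing $\varphi_n,\dots,\varphi_1$ in that order proves surjectivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:symp}]
Let $G^\circ\subseteq G$ be the open set on which the map of Lemma \ref{lem:orbit} is smooth. The morphism
$$G^\circ\times LG\to LG\times\cA,\qquad(g,\sF_\bullet)\mapsto(g^{-1}\sF_\bullet,\,g^*\omega)$$
is smooth, and the preimage of $\cU$ is $G^\circ\times LSG$. Corollary \ref{cor:universal} therefore shows that $LSG$ is flat, that its geometric fibers are reduced and Cohen-Macaulay of the stated dimension, and that its smooth points are its exact points. Since the fibers are geometrically reduced, these points are dense in them.

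Locally, $LSG$ is pulled back from the case where $S$ is the open subscheme of linked symplectic forms in $\cA$ over $\ZZ[s]$. This base is integral. The family over it is proper and flat with geometrically reduced fibers, so the number of connected components of its geometric fibers is constant \cite[15.5.7]{EGA}. The generic fiber is a classical symplectic Grassmannian, which is nonempty and geometrically connected for $2r\leq d$, and empty otherwise. This proves everything except (iii).

For (iii), we may assume $s=0$ at $z$. By the smooth morphism above and Proposition \ref{prop:local}, it suffices to bound from below the number of generators of the ideal $I$ of $N_z\times\{0\}$, over a field, at a point where all $X_i,Y_i$ vanish. Give degree $0$ to the coordinates on $\mathbb A$, and degree $1$ to those on $C$ and $\mathbb A^e$. Then $I$ is generated by $I_1$, and the fiber of $I$ at our point is a fiber of the $\sO_{\mathbb A}$-module $I_1$. Its dimension is thus at least the number of linearly independent equations for generic $A,B$.

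For generic $k\times k'$ matrices $A,B$, the maps $(X,Y')\mapsto X^tA+BY'$ and $(X',Y)\mapsto AX'+Y^tB$ are surjective. For generic alternating $k\times k$ matrices, the cokernel of $(X,Y)\mapsto X^tA+BY$ has dimension $(k-\rk A)(k-\rk B)$. This is $0$ for $k$ even and $1$ for $k$ odd, which proves (iii).
\end{proof}

The additional equations are already needed in \cite[Example 5.3]{OT1}, where $(d,n,r,m)=(4,3,2,2)$. The point with $F_1=\spn(e_3,e_4)$, $F_2=\spn(e_1,e_3)$ and $F_3=\spn(e_1,e_2)$ is isotropic and has $k_1=k_2=1$. So the divisor $LSG$ requires two equations there.

The following two examples show that Theorem \ref{thm:symp} does not extend from chains to general graphs.

\begin{ex}\label{ex:cycle}
Let $d=4r$, and give $K^d$ the symplectic form with $\pr{e_i}{e_{d+1-i}}=(-1)^{i+1}$ and all other pairings of basis vectors zero. Define $\tau e_i=e_{i+1}$ for $i<d$ and $\tau e_d=se_1$. Consider the tuples of $r$-dimensional subspaces $(F_i)_{i\in\ZZ/d}$ with $\tau F_i\subseteq F_{i+1}$. These form a flat family over $K[s]$ by \cite{G1}. Now impose $F_i\perp F_{-i}$ for all $i$. For $s\neq0$ we obtain the symplectic Grassmannian, of dimension $3r^2-\binom r2$.

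For $s=0$, consider all tuples with $\tau F_i\subseteq F_{i+1}$ and $F_0=F_{2r}=\ker\tau^r$. For $0\leq i\leq2r$, they satisfy
$$F_i\subseteq\ker\tau^{3r-i},\qquad F_{-i}\subseteq\ker\tau^{r+i}.$$
These two kernels are orthogonal, so every such tuple is isotropic. To construct the tuples, choose $F_{2r-1},\dots,F_1$ in turn. Each $F_i$ is an arbitrary hyperplane in the $(r+1)$-dimensional space $\tau^{-1}F_{i+1}$ containing $\tau^iF_0$, which gives $\min(i,r)$ parameters. The other half of the cycle is chosen independently in the same way. The family has dimension
$$2\sum_{i=1}^{2r-1}\min(i,r)=3r^2-r,$$
which exceeds $3r^2-\binom r2$ when $r\geq4$.

The special fiber is the variety $X(r,4r)^{sp}$ of \cite{FLMP}, where this degeneration is conjectured to be flat. The example disproves that conjecture. It is also incompatible with the dimension formula in Theorem A of the arXiv version of that paper: for $X(4,16)^{sp}$ it gives dimension at least $44$ rather than $42$.
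\end{ex}

\begin{ex}\label{ex:tree}
In \cite{OT2}, the chain is replaced by a graph attached to a tree $\Gamma$. Take the parameter $b$ there to be $2$. The vertices of this graph may then be described as the functions $\phi:V(\Gamma)\to\ZZ$, modulo constants, which change by at most $1$ along each edge. Its arrows are of the form $\phi\to\phi+\delta_v$, where $\delta_v$ is the indicator function of $v$.

Let $\Gamma$ have $c\geq3$ vertices. Put $E_\phi=\bigoplus_vH_v$, where each $(H_v,\omega_v)$ is symplectic of dimension $6$. Let the arrow for $v$ act by $s$ on $H_v$ and by $1$ on the other summands. Pair $E_\phi$ with $E_{\phi'}$ by $\sum_vs^{\max\psi-\psi(v)}\omega_v$, where $\psi=\phi+\phi'$. This is a linked internally symplectic form in the sense of \cite{OT2}. For $r=3$ and $s\neq0$, the isotropic locus has dimension $18c-12$.

For $s=0$, fix Lagrangians $L_v\subset H_v$, lines $l_v\subset L_v$, and a general $3$-dimensional subspace $F\subseteq\bigoplus_vl_v$. For $I\subseteq V(\Gamma)$ with $|I|\geq3$, let $F_I$ be the projection of $F$ to $\bigoplus_{v\in I}H_v$. Put $F_{\{v\}}=L_v$, and let $F_{\{v,v'\}}$ be any $3$-dimensional space between $l_v\oplus l_{v'}$ and $L_v\oplus L_{v'}$. Assign to $\phi$ the space $F_I$, where $I$ is the set on which $\phi$ attains its minimum. An arrow either fixes $F_I$, projects it into $F_{I\smallsetminus\{v\}}$, or kills it. So these subspaces are linked, and they are isotropic because they lie in $\bigoplus_vL_v$. They depend on $3\binom c2$ parameters, which exceeds $18c-12$ when $c\geq13$.
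\end{ex}

\end{document}
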